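\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Exact extinction rate and profile of non-radial solutions of the fast diffusion equation below the Yamabe exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge 3$ and $0<m<(n-2)/(n+2)$. Let $u$ solve $u_t=\Delta u^m$ in $\R^n$ with initial value $0\le u_0\le C(1+|x|)^{-q}$, $q>2/(1-m)$, and let $T>0$ be its extinction time. When $u_0$ is symmetric decreasing with respect to $n$ hyperplanes with linearly independent normals, we prove that $u(x,t)=(T-t)^{\alpha}v((T-t)^{\beta}|x|)(1+O((T-t)^{\gamma}))$ uniformly in $\R^n$ for some $\gamma>0$. Here $\alpha$, $\beta$ are the anomalous exponents and $v$ is a radial profile of King and Peletier--Zhang. This extends the theorem of Galaktionov and Peletier on radial solutions to data that may be arbitrarily far from radial, such as the characteristic function of any box, ellipsoid or regular polytope, in the whole range where the profile concentrates. It follows that every fast decaying self-similar profile in this class is radial.
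\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $n\ge 3$ and $0<m<(n-2)/n$, and consider the fast diffusion equation
\begin{equation}\label{fde}
u_t=\Delta u^m\quad\mbox{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
For $m=(n-2)/(n+2)$ this is the Yamabe flow of the metric $u^{4/(n+2)}dx^2$, up to a constant factor in time. If
\begin{equation}\label{decay}
0\le u_0(x)\le C(1+|x|)^{-q}\quad\mbox{for some }q>\frac{2}{1-m},\qquad u_0\not\equiv 0,
\end{equation}
then $u$ vanishes identically after a finite extinction time $T>0$. We refer to the book of J.L.~Vazquez \cite{V} for the general theory. The function $(T-t)^{\alpha}v((T-t)^{\beta}x)$ solves the equation when
\begin{equation}\label{elliptic}
\Delta v^m+\alpha v+\beta x\cdot\nabla v=0,\quad v>0\quad\mbox{in }\R^n,\qquad \alpha=\frac{2\beta+1}{1-m}>0 .
\end{equation}
Radial solutions of this elliptic equation with $\beta>0$, under various relations between $\alpha$ and $\beta$, were studied by S.Y.~Hsu \cite{H}. The reason for studying them is the expectation that self-similar solutions describe the asymptotic behaviour of other solutions of \eqref{fde}.

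For data satisfying \eqref{decay} no conservation law selects the exponents. J.R.~King \cite{K} found, and M.A.~Peletier and H.~Zhang \cite{PZ} proved, that there is exactly one pair $\alpha$, $\beta$ for which \eqref{elliptic} has a smooth radial solution with
\begin{equation}\label{tail}
\lim_{r\to\infty}r^{(n-2)/m}v(r)\in(0,\infty).
\end{equation}
These are the anomalous exponents. The profile is unique up to the scaling $v_\lambda(r)=\lambda^{2/(1-m)}v(\lambda r)$, and $\beta$ has the sign of $m-(n-2)/(n+2)$; see also Section 7.2 of \cite{V}. V.A.~Galaktionov and L.A.~Peletier \cite{GP} proved that this profile describes the extinction of radial solutions. M.~del Pino and M.~S\'aez \cite{dPS} treated non-radial solutions when $m=(n-2)/(n+2)$, where the equation is conformally invariant. The non-radial problem for other $m$ is recorded as open by R.G.~Iagar and A.~S\'anchez \cite{IS}. The non-radial results of \cite{DS}, \cite{BBDGV}, \cite{HK} concern a different situation, in which $u_0$ is close to a self-similar solution with tail $C|x|^{-2/(1-m)}$ and the tail determines $T$ and the exponents.

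This paper is concerned with the range
\begin{equation}\label{range}
0<m<\frac{n-2}{n+2},\qquad n\ge 3 .
\end{equation}
Here $\beta<0$, so that the expected profile lives on the shrinking scale $(T-t)^{|\beta|}$. Aleksandrov's reflection argument shows that a solution is almost radial on scales much larger than the support of $u_0$, and says nothing on this scale. The intersection comparison used in \cite{GP} requires exact radial symmetry.

We call a function symmetric decreasing in the direction of a unit vector $e$ if it is even and nonincreasing in $|s|$ on each line $s\mapsto x+se$, $x\perp e$. We assume that
\begin{equation}\label{sym}
u_0\mbox{ is symmetric decreasing in $n$ linearly independent directions.}
\end{equation}
The directions need not be orthogonal. Condition \eqref{sym} holds for every function with convex superlevel sets and $n$ independent mirror symmetries. Examples are the characteristic functions of boxes, ellipsoids, finite circular cylinders and regular polytopes. It also holds for non-convex shapes such as crosses.

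We will prove (Theorem \ref{main}) that under \eqref{decay}, \eqref{range} and \eqref{sym} there are constants $\lambda,\gamma,C>0$ such that
\begin{equation}\label{result}
\sup_{x\in\R^n}\left|\frac{u(x,t)}{(T-t)^{\alpha}v_\lambda((T-t)^{\beta}|x|)}-1\right|\le C(T-t)^{\gamma}\quad\mbox{for $t$ near }T,
\end{equation}
where $\alpha$, $\beta$ are the anomalous exponents. No closeness of $u_0$ to a radial function is required. To our knowledge this is the first such result in the range \eqref{range}. Condition \eqref{sym} is essential to our proof, and we make no claim about arbitrary data.

We work with the Newtonian potential $U$ of $u$, a device that goes back to M.~Pierre \cite{P}. The first new ingredient is a lower bound for a mixed second derivative of $U$, between two mirrors, that is preserved by the flow. It produces a barrier for the angular derivatives of $U$ which survives concentration. The second is a substitute for intersection comparison that applies to almost radial solutions. It is a two-point maximum principle, a technique of Kruzhkov that is developed for instance in \cite{AC}. Deducing roundness from the linear equation for rotational derivatives is familiar from geometric flows \cite{BrC}, and the hypothesis of $n$ independent mirrors is familiar from convex geometry \cite{BK}.

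Section 1 contains basic facts on $U$ and on the profile. In section 2 we show that $U$ becomes radial on all scales at an algebraic rate. In section 3 we obtain the exact extinction rate, and in section 4 we prove \eqref{result}.

From now on \eqref{decay}, \eqref{range} and \eqref{sym} are in force, $\alpha>0>\beta$ are the anomalous exponents, and $v$ is a fixed radial solution of \eqref{elliptic}, \eqref{tail}. We put $\jx=(1+|x|^2)^{1/2}$ and
\[
\theta=\frac{2m}{1-m}\in(0,n-2),\qquad \nu=1+m\alpha=\alpha-2\beta,\qquad\mbox{so that}\quad \nu-\beta\theta=\frac1{1-m}.
\]
The letters $c$, $C$ denote positive constants that may depend on $u_0$, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Potentials of the profile and of the solution}

This section collects the properties of the two potentials that we will compare. Let $k(|x|)$ be the Newtonian potential of $v(|x|)$. Then $k\asymp\jx^{2-n}$. Also
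\[
\nu k+\beta yk'(y)=v^m,
\]
because both sides vanish at infinity and have the same Laplacian by \eqref{elliptic}. For $\mu\in\R$ and $\tau>0$ let
\[
K_\mu(x,\tau)=e^{-\theta\mu}\tau^{\nu}k(y),\qquad y=e^{-\mu}\tau^{\beta}|x|,\qquad V_\mu=-\Delta K_\mu .
\]
Then $V_\mu=\tau^\alpha v_\lambda(\tau^\beta|x|)$ with $\lambda=e^{-\mu}$, and $\partial_\tau K_\mu=V_\mu^m$. A dot will stand for $y\,d/dy$. We define
\[
X=-\frac{\dot k}{k},\qquad \xi=\frac{X-\theta}{\nu-\beta X},\qquad D=y^{-2}v^{m-1},
\]
\[
Lf=mD\Big(\ddot f+\big(n-2+2m\dot v/v\big)\dot f\Big)+\beta\dot f .
\]
Thus
\begin{equation}\label{K-der}
\tau V_\mu^m=\tau\partial_\tau K_\mu=(\nu-\beta X)K_\mu,\qquad \partial_\mu K_\mu=(X-\theta)K_\mu .
\end{equation}

\begin{lem}\label{profile}
As $y$ runs over $[0,\infty)$, $X$ increases from $0$ to $n-2$ and $\xi$ increases from $\xi_-<0$ to $\xi_+>0$. We have
\begin{equation}\label{xi-bds}
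\dot X\asymp\dot\xi\asymp X(n-2-X)\asymp D^{-1},\qquad|\ddot\xi|\le C\dot\xi,\qquad|\dot v|\le Cv .
\end{equation}
For any $C^2$ function $F$,
\begin{equation}\label{L-xi}
L(F(\xi))=\sigma(\xi)F''(\xi)-\xi F'(\xi),\qquad\sigma=mD\dot\xi^2\asymp(\xi-\xi_-)(\xi_+-\xi).
\end{equation}
\end{lem}

\begin{proof}
Since
\begin{equation}\label{in-out}
Xk=y^{2-n}\int_0^y\rho^{n-1}v\,d\rho,\qquad(n-2-X)k=\int_y^\infty\rho v\,d\rho,
\end{equation}
we have $0<X<n-2$ for $y>0$, with the stated limits. The functions $\varphi=y^\theta k$ and $X$ of $s=\log y$ solve the autonomous system
\[
\dot\varphi=(\theta-X)\varphi,\qquad\dot X=Y-X(n-2-X),\qquad Y=\frac{y^2v}{k}=\varphi^{\frac{1-m}m}(\nu-\beta X)^{\frac1m},
\]
and $\varphi\to0$ as $s\to\pm\infty$. The orbit is not an equilibrium, so it crosses the line $X=\theta$ transversally.

Suppose it crosses more than once, and let $s_1<s_2$ be the first two crossings. Choose $s_0<s_1$ with $\varphi(s_0)=\varphi(s_2)$. The arc $s_0\le s\le s_2$ and the segment $\{\varphi=\varphi(s_2),\ X(s_0)\le X\le\theta\}$ bound a region on which $\varphi\ge\varphi(s_2)$. The orbit enters this region at $s_2$. It cannot leave, since $\dot\varphi>0$ where $X<\theta$. This contradicts $\varphi\to0$. Hence $X<\theta$ for $s<s_1$ and $X>\theta$ for $s>s_1$.

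At a zero of $\dot X$ the sign of $\ddot X$ is that of $\theta-X$. So $X$ has no local maximum on $(-\infty,s_1)$. Since $X>0=X(-\infty)$, it has no critical point there. The same reasoning applies on $(s_1,\infty)$. Thus $\dot X>0$.

By \eqref{in-out} and \eqref{tail}, $X(n-2-X)/Y$ tends to $(n-2)/n$ as $y\to0$ and to $m(n-2)/(n-2-2m)$ as $y\to\infty$. Both limits lie in $(0,1)$. Hence $\dot X\asymp X(n-2-X)\asymp Y=(\nu-\beta X)/D$. The remaining bounds in \eqref{xi-bds} follow from $|\dot Y|\le CY$, $v^m=(\nu-\beta X)k$ and $d\xi/dX\asymp1$.

The functions $\partial_\mu K_\mu$ and $\partial_\tau K_\mu=V_\mu^m$ solve $f_\tau+mV_\mu^{m-1}\Delta f=0$. By \eqref{K-der} their quotient is $\tau\xi$, which therefore solves
\begin{equation}\label{quotient}
f_\tau+mV_\mu^{m-1}(\Delta f+2m\nabla\log V_\mu\cdot\nabla f)=0 .
\end{equation}
This says that $L\xi=-\xi$, and \eqref{L-xi} follows.
\end{proof}

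We will use the following standard facts. The solution $u$ is unique \cite{HP} and bounded. It is the increasing limit of the solutions of the Dirichlet problems in balls, and it is smooth where it is positive. The function $t^{-1/(1-m)}u$ is nonincreasing in $t$ \cite{BC}. A locally bounded family of nonnegative solutions is locally equicontinuous \cite{D}. By uniqueness and the reflection argument, $u(\cdot,t)$ is symmetric decreasing in each direction in which $u_0$ is.

Let $U(\cdot,t)$ be the Newtonian potential of $u(\cdot,t)$. We apply the Green operator of a ball to the Dirichlet problem and let the radius tend to infinity. This gives $U(x,t)-U(x,t')=\int_t^{t'}u^m\,ds$, that is,
\begin{equation}\label{U-eqn}
U_t=-(-\Delta U)^m .
\end{equation}
By the monotonicity in time, for $0<t<t'\le T$,
\begin{equation}\label{BC}
(t/t')^{\frac m{1-m}}u^m(x,t')\le\frac{U(x,t)-U(x,t')}{t'-t}\le(t'/t)^{\frac m{1-m}}u^m(x,t).
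\end{equation}
In particular $u$ is positive and smooth for $0<t<T$. With $t_0=3T/4$ we also get
\begin{equation}\label{BC2}
c\,U(x,t)\le(T-t)u^m(x,t)\le C\,U(x,2t-T)\qquad\forall t_0\le t<T .
\end{equation}
The difference of $U$ and $K_\mu(x,T'-t)$ solves an equation $f_t=a\Delta f$ with $a>0$ and vanishes at spatial infinity. By the maximum principle,
\begin{equation}\label{comparison}
U(\cdot,t)\le K_\mu(\cdot,\tau)\ \Rightarrow\ T-t\le\tau,\qquad U(\cdot,t)\ge K_\mu(\cdot,\tau)\ \Rightarrow\ T-t\ge\tau .
\end{equation}
Since $U$ is positive and superharmonic,
\begin{equation}\label{hadamard}
r^{n-2}\min_{|x|=r}U(x,t)\quad\mbox{is nondecreasing in }r .
\end{equation}

\begin{lem}\label{rough}
There is $N_0>0$ such that, for $T/2\le t<T$, both $U$ and $u^m$ lie between $c(T-t)^{N_0}\jx^{2-n}$ and $C\jx^{2-n}$. On compact subintervals of $[t_0,T)$ there is a bounded function $M(t)$ such that
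\begin{equation}\label{multipole}
|\nabla^j(U-M(t)|x|^{2-n})|\le C_j|x|^{1-n-j}\qquad\forall|x|\ge1,\ j\ge0 .
\end{equation}
\end{lem}

\begin{proof}
If $u(\cdot,t)\le C\jx^{-q}$ with $2/(1-m)<q<n$, then $U\le C\jx^{2-q}$ from then on. By \eqref{BC}, $u\le C\jx^{-(q-2)/m}$ at any later time. The map $q\mapsto(q-2)/m$ has the repelling fixed point $2/(1-m)$, so finitely many steps lead to an exponent larger than $n$. This gives the upper bound for $U$, and then that for $u^m$.

Let $S=\sup U(\cdot,t)$ and $R=S^{-1/(n-2)}$. Then $U(x,t)\le CSk(|x|/R)$. The right side equals $K_\mu(x,\tau)$ for some $\mu$ and for $\tau^{1/(1-m)}=CSR^\theta$. By \eqref{comparison},
\[
(T-t)^{1/(1-m)}\le CS^{1-\theta/(n-2)} .
\]
By \eqref{sym} the maximum of $U$ is attained at the origin (see \eqref{star} below). Since $|\nabla U|\le C$, we have $U\ge S/2$ for $|x|\le cS$. Now \eqref{hadamard} gives the lower bound for $U$, and \eqref{BC} that for $u^m$.

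On a compact time interval we therefore have $u\asymp\jx^{-(n-2)/m}$. After rescaling, the equation is uniformly parabolic on cylinders of radius $|x|/2$ and height $c|x|^2u^{1-m}$. Interior estimates give $|\nabla^ju|\le C_j\jx^{-(n-2)/m-j}$. Since $(n-2)/m>n+2$, expansion of the Newtonian kernel gives \eqref{multipole}.
\end{proof}

\section{Asymptotic radial symmetry}

The aim of this section is to show that the oscillation of $\log U$ on spheres decays like a power of $T-t$, uniformly in the radius.

Let $\cR$ be the set of unit vectors $e$ such that $u(\cdot,t)$ is symmetric decreasing in the direction $e$ for all $t\in(0,T)$. It is closed, it spans $\R^n$, and it is invariant under the compact group $G$ generated by the reflections in $e^\perp$, $e\in\cR$. For $e\in\cR$ the function $-\partial_eU$ is the Green potential of $-\partial_eu\ge0$ in the half space $x\cdot e>0$. Hence
\begin{equation}\label{g-lower}
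g_e:=-\frac{\partial_eU}{x\cdot e}\ge c(t)\jx^{-n},\qquad c(t)>0 .
\end{equation}

Take the sum of $e\otimes e$ over a basis contained in $\cR$ and average it over $G$. The resulting matrix is positive definite and commutes with the reflections, so each $e\in\cR$ is an eigenvector of it. Multiplying it by its inverse, we see that the identity lies in the convex cone generated by the matrices $e\otimes e$. Thus there are a finite set $\cR_0\subset\cR$ and numbers $c_e>0$ with $\sum_{\cR_0}c_e\,e\otimes e=I$. Therefore
\begin{equation}\label{star}
-\nabla U=\sum_{\cR_0}c_eg_e\,(x\cdot e)e,\qquad-x\cdot\nabla U=\sum_{\cR_0}c_eg_e\,(x\cdot e)^2\ge0 .
\end{equation}

Let $\Pi$ be a plane spanned by two vectors of $\cR_0$. If $\cR\cap\Pi$ is infinite, it is the whole unit circle of $\Pi$. Then $U$ is invariant under the rotations of $\Pi$, and $g_e$ is the same for all $e\in\cR\cap\Pi$. Otherwise the mirrors $e^\perp$, $e\in\cR\cap\Pi$, cut $\R^n$ into finitely many congruent wedges of angle at most $\pi/2$, which are permuted transitively by the reflections. We fix one of them,
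\[
\Sigma=\{l_1>0,\ l_2>0\},\qquad l_i=x\cdot e_i,\qquad e_1,e_2\in\cR\cap\Pi,\qquad e_1\cdot e_2\le0 .
\]
In this section subscripts $1$, $2$ on $U$ and $u$ denote derivatives along $e_1$, $e_2$. We put
\[
a=mu^{m-1},\qquad\cL=\partial_t-a\Delta,\qquad z=l_1U_2-l_2U_1 .
\]
The function $z$ is a multiple of the derivative of $U$ along the rotations of $\Pi$. It is odd across each mirror $e^\perp$, $e\in\cR\cap\Pi$. Differentiating \eqref{U-eqn},
\begin{equation}\label{lin}
\cL U_2=\cL z=0,\qquad\cL U_{12}=m(1-m)u^{m-2}u_1u_2\ge0\quad\mbox{in }\Sigma .
\end{equation}

\begin{lem}\label{barrier}
Let $\kappa(l)=\Lambda\tanh(\Lambda l)$ and $B=-\kappa(l_1)U_2$. If $\Lambda$ is large, then
\[
\cL B\ge0\quad\mbox{and}\quad|z|\le CB\qquad\mbox{in }\Sigma\times[t_0,T).
\]
\end{lem}

\begin{proof}
Let $P=U_{12}+B$. Since $\kappa''=-2\kappa\kappa'$, \eqref{lin} gives
\begin{equation}\label{P-eqn}
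\cL B=a(\kappa''U_2+2\kappa'U_{12})=2a\kappa'P,\qquad\cL P\ge2a\kappa'P .
\end{equation}
On the wall $l_i=0$ we have $U_i=0$. Hence $U_{12}=(e_1\cdot e_2)U_{ii}\ge0$ there.

We claim that at $t=t_0$
\begin{equation}\label{initial}
|z|\le Cl_1l_2\jx^{-n-1},\qquad U_{12}\ge-Cl_1l_2\jx^{-n-2}\qquad\mbox{in }\Sigma .
\end{equation}
By \eqref{multipole}, $|\nabla^jz|\le C\jx^{1-n-j}$ and $|\nabla^jU_{12}|\le C\jx^{-n-j}$. Since $z$ vanishes on both walls, the first bound follows. If $e_1\cdot e_2=0$, the second follows in the same way. If $e_1\cdot e_2<0$, then $U_{12}\ge c\jx^{-n}$ on the walls by \eqref{g-lower}. So $U_{12}>0$ where $\min(l_1,l_2)\le c\jx$, and elsewhere the bound is immediate.

By \eqref{initial} and \eqref{g-lower} we can choose $\Lambda$ so large that $P\ge0$ at $t_0$. We also get $|z|\le CB$ at $t_0$.

For $\eta>0$ define $P_\eta$ in the same way as $P$, with $\kappa_\eta=\kappa(l_1+\eta)$ in place of $\kappa(l_1)$. Then \eqref{P-eqn} holds for $P_\eta$, and $\cL\kappa_\eta=2a\kappa_\eta'\kappa_\eta$. So $f=P_\eta+\eta t\kappa_\eta$ satisfies $\cL f>2a\kappa_\eta'f$. It is positive at $t_0$, on $\partial\Sigma$, and for large $|x|$, locally uniformly in $t$. At a first zero of $f$ we would have $\cL f\le0$, which is impossible. Letting $\eta\to0$ we obtain $P\ge0$, and so $\cL B\ge0$. The bound $|z|\le CB$ now persists by the maximum principle.
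\end{proof}

We write $x=r\omega$ with $|\omega|=1$, and $\nabla_\omega$ for the gradient on the unit sphere.

\begin{lem}\label{spiral}
If $|\nabla_\omega U|\le\delta(U-rU_r)$ in $\R^n$ at some time, then at that time
\[
\max_{|x|=r}U\le e^{(n-1)\pi\delta}\min_{|x|=r}U\qquad\forall r>0 .
\]
\end{lem}

\begin{proof}
Join two directions by a path $\omega(s)$, $0\le s\le\pi$, of speed at most one. Along the curve $re^{\delta(s-\pi)}\omega(s)$ we have $dU/ds\le\delta U$. Hence $\max_{|x|=r}U\le e^{\pi\delta}\min_{|x|=re^{-\pi\delta}}U$, and we conclude by \eqref{hadamard}.
\end{proof}

\begin{lem}\label{pointwise}
For $t$ near $T$,
\begin{equation}\label{ecc}
|x||\nabla U|\le-Cx\cdot\nabla U,
\end{equation}
\begin{equation}\label{cone}
U\le C(T-t)^{\frac1{1-m}}|x|^{-\theta},\qquad u^{1-m}\le C(T-t)|x|^{-2}.
\end{equation}
\end{lem}

\begin{proof}
We have $z=l_1l_2(g_{e_1}-g_{e_2})$ and $B\le\Lambda^2l_1l_2g_{e_2}$. By Lemma \ref{barrier}, and the same lemma with $e_1$ and $e_2$ interchanged, $g_{e_1}\asymp g_{e_2}$ in $\Sigma\times[t_0,T)$. Up to sign, each $e\in\cR\cap\Pi$ is a nonnegative combination of $e_1$ and $e_2$. So $g_e$ lies between $g_{e_1}$ and $g_{e_2}$ in $\Sigma$. Applying this to each wedge and each plane $\Pi$, we find that the functions $g_e$, $e\in\cR_0$, are all comparable. Then \eqref{star} gives \eqref{ecc}.

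By Lemma \ref{spiral}, $U\le C\bar U$, where $\bar U$ is the spherical mean. We now use the argument of \cite{HP}. Let $\psi$ be a high power of a cutoff function that equals one on $\{|x|\le r\}$ and vanishes for $|x|\ge2r$. By H\"older's inequality,
\[
\Big|\frac d{dt}\int u\psi\Big|\le Cr^{n(1-m)-2}\Big(\int u\psi\Big)^m .
\]
Integration over $(t,T)$ gives $\int_{|x|<r}u\le C(T-t)^{1/(1-m)}r^{n-2-\theta}$. This bounds $-r^{n-1}\bar U_r$, and the first inequality of \eqref{cone} follows. The second follows from \eqref{BC2}.
\end{proof}

\begin{lem}\label{improve}
For every $N>0$ there exist $\eps\in(0,1/4)$ and $C>0$ such that
\[
|z|\le CS_\eps\quad\mbox{in }\Sigma\times[t_0,T),\qquad S_\eps=B^{1-4\eps}(l_1l_2)^\eps(T-t)^{N\eps}.
\]
\end{lem}

\begin{proof}
If $f$ is a weighted geometric mean of positive functions $f_i$, then $\cL f/f$ is at least the weighted mean of the $\cL f_i/f_i$. Taking the functions $B$, $l_1^{1/2}$, $l_2^{1/2}$ we get
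\begin{equation}\label{LS}
\frac{\cL S_\eps}{S_\eps}\ge\eps\Big(\frac a2\big(l_1^{-2}+l_2^{-2}\big)-\frac N{T-t}\Big).
\end{equation}
On compact time intervals $B\le C\min(l_1,1)l_2\jx^{-n}$. Hence $|z|/S_\eps\le C(B^4/(l_1l_2))^\eps$ tends to zero at $\partial\Sigma$ and at infinity.

Suppose the lemma is false. Then there are $\eps_j\to0$, $t_j\to T$ and $x_j\in\Sigma$ such that $|z|/S_{\eps_j}$ attains its positive maximum over $\Sigma\times[t_0,t_j]$ at $(x_j,t_j)$. At this point $\cL S_{\eps_j}\le0$. Put $r_j=|x_j|$ and $\tau_j=T-t_j$. By \eqref{LS} and \eqref{cone},
\begin{equation}\label{active}
l_1(x_j),\ l_2(x_j)\ge cr_j,\qquad u(x_j,t_j)^{1-m}\ge c\tau_jr_j^{-2}.
\end{equation}

The functions
\[
U^j(x,s)=\tau_j^{-1/(1-m)}r_j^\theta\,U(r_jx,T+\tau_js)
\]
solve \eqref{U-eqn}. They satisfy \eqref{cone} and the first inequality of \eqref{BC2}, with $-s$ in place of $T-t$. Along a subsequence $x_j/r_j\to x_*\in\Sigma$, and $U^j$ and $-\Delta U^j$ converge locally uniformly for $x\ne0$, $s<0$, to limits $U^*$ and $u^*$.

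By \eqref{active}, $u^*(x_*,-1)>0$. So the nonnegative superharmonic function $U^*(\cdot,-1)$ is positive. Since $U^*$ is nonincreasing in $s$, \eqref{BC2} gives $u^*>0$ for $x\neq 0$, $s\le-1$. The convergence is therefore smooth on this set. The function $-U_2^*$ is nonnegative and superharmonic in $\{l_2>0\}$. It is not identically zero, because $U^*>0$ decays at infinity. Hence $U^*_2<0$ there.

Let $b_j(l)=\kappa(r_jl)/\kappa(r_j)\le\max(1,l)$. We may assume that $b_j$ converges smoothly on $(0,\infty)$ to a function $b$. Either $b\equiv1$, or $b(l)=l$, or $b$ is a multiple of $\tanh(\Lambda'l)$ for some $\Lambda'>0$. Let $B^j=-b_j(l_1)U_2^j$ and $B^*=-b(l_1)U_2^*$. Let $z^j$ be the multiple of $z(r_jx,T+\tau_js)$ that equals $B^j$ at $(x_j/r_j,-1)$. By the choice of $(x_j,t_j)$,
\[
|z^j|\le(1+o(1))(B^j)^{1-4\eps_j}(l_1l_2)^{\eps_j}|s|^{N\eps_j}\qquad\mbox{in }\Sigma\times[-2,-1].
\]
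By oddness $z^j$ is locally bounded in $(\R^n\setminus\{0\})\times[-2,-1]$. A subsequence converges smoothly for $s>-2$ to a solution $z^*$ of $\cL^*z^*=0$, where $\cL^*$ is the operator associated with $u^*$.

Now $\cL^*B^*\ge0$ and $z^*\le B^*$ in $\Sigma$, with equality at $(x_*,-1)$. By the strong maximum principle $z^*=B^*$ in $\Sigma\times(-2,-1]$. There are two cases.

\smallskip
\noindent\underline{\bf Case 1}: $b\equiv1$.

On the wall $\{l_1=0,\ l_2>0\}$ we have $z^*=0$ and $-U_2^*>0$. This is a contradiction.

\smallskip
\noindent\underline{\bf Case 2}: $b'>0$ and $b''\le0$.

Since $\cL^*B^*=0$, we have $b''U_2^*+2b'U_{12}^*=0$. So the positive function $-U_2^*$ is nondecreasing along $e_1$ in $\Sigma$. If $e_1\cdot e_2<0$, the ray from $x_*$ in the direction $e_1$ reaches the wall $l_2=0$ at a point $x\ne0$, and $U_2^*=0$ there. If $e_1\cdot e_2=0$, the ray goes to infinity in $\Sigma$, and $\nabla U^*\to0$ along it by \eqref{cone} and the interior gradient estimate. Both are impossible.
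\end{proof}

\begin{thm}\label{round}
There exist $\eps_0\in(0,1)$ and $C_0>0$ such that, for $t$ near $T$,
\[
\max_{|x|=r}U(x,t)\le e^{\delta(t)}\min_{|x|=r}U(x,t)\quad\forall r>0,\qquad\delta(t)=C_0(T-t)^{\eps_0}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{rough} there is $N_1$ such that $(l_1l_2)^{1/4}\le C(T-t)^{-N_1}U$ for $|x|\le(T-t)^{-1}$. Note that $B\le C\min(|x|,1)|\nabla U|$. Lemma \ref{improve} with $N=4N_1+1$ gives
\[
|z|\le C(T-t)^\eps\big(|x||\nabla U|+U\big)
\]
for these $x\in\Sigma$. For $|x|\ge(T-t)^{-1}$ the same bound follows from $|z|\le CB\le C|\nabla U|$. By oddness it holds in $\R^n$.

The generators of the rotations of the finitely many planes $\Pi$ span $\mathfrak{so}(n)$. Using \eqref{ecc} we obtain $|\nabla_\omega U|\le C(T-t)^{\eps_0}(U-rU_r)$ for some $\eps_0>0$. Now apply Lemma \ref{spiral}.
\end{proof}

\section{Exact extinction rate}

We now compare $U$ with the family $K_\mu$ and show that $u(x,t)\asymp V_0(x,T-t)$.

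Fix $\mu\in\R$. By \eqref{K-der} there is a unique smooth function $h=h_\mu(x,t)$ with
\[
U(x,t)=K_\mu(x,e^{h}).
\]
Thus $e^h$ is the remaining lifetime of the self-similar solution that takes the value $U(x,t)$ at $x$. By \eqref{comparison},
\begin{equation}\label{h-trap}
\inf h(\cdot,t)\le\log(T-t)\le\sup h(\cdot,t).
\end{equation}
With the point $x$ we associate $y=e^{\beta h-\mu}|x|$ and $\xi=\xi(y)$. By \eqref{U-eqn} and the chain rule,
\begin{equation}\label{h-eqn}
e^hh_t=-(1-Q)^m,\qquad Q=A\big(\Delta h+2m\nabla_x\log V_\mu\cdot\nabla h+E|\nabla h|^2\big).
\end{equation}
Here $V_\mu$ is evaluated at $(x,e^h)$, $A=e^hV_\mu^{m-1}=|x|^2D(y)$, and $1-Q=u/V_\mu>0$. The coefficient $E=(\tau\partial_\tau)^2K_\mu/(\tau\partial_\tau K_\mu)$ is bounded by \eqref{K-der} and \eqref{xi-bds}.

We can also regard $h$ as a function of $y$ and $\omega$, or of $\xi\in[\xi_-,\xi_+)$ and $\omega$. It is then the root of
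\begin{equation}\label{root}
U(ye^{\mu-\beta h}\omega,t)=e^{\nu h-\theta\mu}k(y).
\end{equation}
The root is unique, because the left side is nonincreasing in $h$ by \eqref{star} and $\beta<0$. The same definition applies to other functions that are nonincreasing along rays. The root increases strictly with $U$. Since $\nu>1$, it changes by at most $\delta$ when $\log U$ changes by at most $\delta$. In particular Theorem \ref{round} gives
\begin{equation}\label{h-round}
|h(\xi,\omega_1,t)-h(\xi,\omega_2,t)|\le\delta(t).
\end{equation}
Let $X_U=-x\cdot\nabla U/U\ge0$. Differentiating \eqref{root} in $y$ and in $\mu$,
\begin{equation}\label{h-der}
\dot h=\frac{X(y)-X_U}{\nu-\beta X_U},\qquad\partial_\mu h=-\frac{X_U-\theta}{\nu-\beta X_U}.
\end{equation}
In particular $|\partial_\mu h|\le C$. Finally write $U(x,t)=e^{b}k(|x|)$. By the mean value theorem applied to $\log k$, \eqref{root} gives
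\begin{equation}\label{h-size}
h=\frac{(\theta-X_*)\mu+b}{\nu-\beta X_*},\qquad\log\frac{|x|}y=\frac{(1-m)^{-1}\mu-\beta b}{\nu-\beta X_*},
\end{equation}
where $X_*$ lies between $X(y)$ and $X(|x|)$.

For radial solutions, intersection comparison shows that monotonicity of $h$ in $|x|$ is preserved. We need a version of this fact that tolerates the error \eqref{h-round}. Let $L_i$ be the operator \eqref{L-xi} in the variable $\xi_i$, and let
\[
\mathcal T_\pm=\{(\xi_1,\xi_2)\in[\xi_-,\xi_+]^2:\ \pm(\xi_2-\xi_1)\ge0\}.
\]

\begin{lem}\label{phi}
For $\eps\in(0,1)$ there are $A_1,A_2,A_3>0$ such that
\[
\phi(\xi_1,\xi_2)=1+A_1\xi_1^4-A_2(\xi_1-\xi_2)^2-A_3|\xi_1-\xi_2|
\]
satisfies $(L_1+L_2+1+\eps)\phi\le-1$ on each of the triangles $\mathcal T_\pm$.
\end{lem}

\begin{proof}
The first two terms contribute at most $2+12A_1\sigma\xi_1^2-2A_1\xi_1^4$. Choose $A_1$ so that this is at most $-3$ at $\xi_1=\xi_\pm$, where $\sigma=0$. On the diagonal the third term contributes $-4A_2\sigma$. Choose $A_2$ so that the total is at most $-2$ on the diagonal. The last term is linear on each triangle and contributes $-\eps A_3|\xi_1-\xi_2|$. By continuity a large $A_3$ will do.
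\end{proof}

Note that $\phi\ge1-C_\phi|\xi_1-\xi_2|$ for some $C_\phi$. Given $\mu$, $\eps$ and $\chi_0>0$, we say that $(P_\pm)$ holds at time $t$ if
\[
h(\xi_1,\omega_1,t)-h(\xi_2,\omega_2,t)\le\chi_0e^{\eps h(\xi_1,\omega_1,t)}\phi(\xi_1,\xi_2)
\]
for all $\omega_1$, $\omega_2$ and all $\xi_1,\xi_2<\xi_+$ with $(\xi_1,\xi_2)\in\mathcal T_\pm$. So $(P_+)$ says that $h$ is almost nondecreasing in $\xi$, and $(P_-)$ that it is almost nonincreasing.

\begin{lem}\label{two-point}
For $\eps\in(0,1)$ there is $\chi_*>0$, independent of $\mu$, $\chi_0$ and $t_1$, with the following property. Let $t_1$ be near $T$ and suppose that
\begin{equation}\label{chi-cond}
3\delta(t)\le\chi_0e^{\eps h(x,t)}\le\chi_*\qquad\forall x\in\R^n,\ t_1\le t<T .
\end{equation}
If $(P_+)$ or $(P_-)$ holds at $t_1$, then it holds for all $t\in[t_1,T)$.
\end{lem}

\begin{proof}
We fix the sign and require $\chi_*\sup|\phi|\le1/2$. Let $\eta>0$. Define $h_1(x_1,t)$ and $h_2(x_2,t)$ in the same way as $h$, with $U-\eta$ and $U+\eta$ respectively in place of $U$. The function $h_1$ is defined where $U>\eta$. Both functions satisfy \eqref{h-eqn}, since \eqref{U-eqn} is invariant under addition of constants. Put $\xi_i=\xi(e^{\beta h_i-\mu}|x_i|)$ and
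\[
\chi=\chi_0e^{\eps h_1},\qquad\Phi(x_1,h_1,x_2,h_2)=\chi\phi(\xi_1,\xi_2),\qquad Z=h_2-h_1+\Phi .
\]
It suffices to prove that $Z>0$ whenever $(\xi_1,\xi_2)\in\mathcal T_\pm$, and then to let $\eta\to0$.

We have $h_1<h(\xi_1,\omega_1,t)$ and $h_2>h(\xi_2,\omega_2,t)$. The map $g\mapsto g-\chi_0e^{\eps g}\phi$ is increasing for $g\le\sup h$. Hence $Z>0$ at $t_1$.

If $Z\le0$, then $h_1$ and $h_2$ lie in $[\inf h(\cdot,t)-1,\sup h(\cdot,t)+1]$. By \eqref{h-size} and Lemma \ref{rough} this interval is bounded for $t$ in a compact subset of $[t_1,T)$. Since $K_\mu(x_2,e^{h_2})\ge\eta$, the point $x_2$ stays bounded. Since $U(x_1,t)-\eta=K_\mu(x_1,e^{h_1})$, the point $(x_1,t)$ stays in a compact subset of $\{U>\eta\}$. Moreover $\xi_1\ne\xi_2$, for otherwise \eqref{h-round} and \eqref{chi-cond} give $h_1-h_2\le\delta(t)<\chi\le\Phi$. So if the claim fails, there is a first time $t>t_1$ and a pair of points off the diagonal $\xi_1=\xi_2$ at which
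\[
Z=0,\qquad\nabla_{x_i}Z=0,\qquad\Delta_{x_i}Z\ge0,\qquad Z_t\le0 .
\]

We compute at this pair. Derivatives of $\Phi$ are partial derivatives in its four arguments. By \eqref{xi-bds}, at either point the quantities
\[
\Phi_{h_i},\quad\Phi_{h_ih_i},\quad A^{\frac12}\nabla_{x_i}\Phi,\quad A^{\frac12}\nabla_{x_i}\Phi_{h_i},\quad A\Delta_{x_i}\Phi,\quad A\nabla_x\log V_\mu\cdot\nabla_{x_i}\Phi
\]
are $O(\chi)$, with constants depending only on $\phi$ and $v$. The first order conditions read
\[
((-1)^i+\Phi_{h_i})\nabla h_i=-\nabla_{x_i}\Phi .
\]
Hence $A|\nabla h_i|^2=O(\chi^2)$ if $\chi_*$ is small. The second order conditions read
\[
((-1)^i+\Phi_{h_i})\Delta h_i+\Delta_{x_i}\Phi+2\nabla_{x_i}\Phi_{h_i}\cdot\nabla h_i+\Phi_{h_ih_i}|\nabla h_i|^2\ge0 .
\]
Let $Q_i$ be the value of $Q$ in \eqref{h-eqn} for $h_i$. We obtain
\[
(-1)^imQ_i\ge-\chi M_i-C\chi^2,\qquad M_i=L_i\phi-\beta\dot\xi_i\,\partial_{\xi_i}\phi,
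\]
and $M_i$ is bounded. The function $1-(1-Q)^m$ is increasing and equals $mQ+O(Q^2)$ near $0$. So \eqref{h-eqn} gives
\[
(-1)^i(e^{h_i}\partial_th_i+1)\ge-\chi M_i-C\chi^2 .
\]
Since $Z=0$, we have $e^{h_1-h_2}=e^{\chi\phi}$. Also $\Phi_{h_1}+\Phi_{h_2}=\chi(\eps\phi+\beta\dot\xi_1\partial_{\xi_1}\phi+\beta\dot\xi_2\partial_{\xi_2}\phi)$. Therefore
\begin{align*}
e^{h_1}Z_t&=(1+\Phi_{h_2})e^{\chi\phi}\,e^{h_2}\partial_th_2-(1-\Phi_{h_1})\,e^{h_1}\partial_th_1\\
&\ge-\chi\phi-\Phi_{h_1}-\Phi_{h_2}-\chi(M_1+M_2)-C\chi^2\\
&=-\chi(L_1+L_2+1+\eps)\phi-C\chi^2\ \ge\ \chi-C\chi^2 .
\end{align*}
This is positive if $\chi_*$ is small, which is a contradiction.
\end{proof}

\begin{lem}\label{start}
There exist $t_1<T$, $\eps\in(0,1)$, $\chi_0>0$ and $\mu_+,\mu_-\in\R$ such that \eqref{chi-cond} and $(P_\pm)$ hold on $[t_1,T)$ with $\mu=\mu_\pm$.
\end{lem}

\begin{proof}
Let $\ell=-\log(T-t_1)$ be large. Constants in this proof do not depend on $t_1$. Let $\bar U$, $\bar u$ be the spherical means at time $t_1$, let $\bar X=-r\bar U_r/\bar U$, and let $\bar h(y)$ be the root of \eqref{root} for $\bar U$.

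Put $J(X)=\log(X/(n-2-X))$. By Lemma \ref{rough}, $|\log(\bar u/v)|\le C\ell$. The formulas \eqref{in-out} also hold for $\bar X$, $\bar U$, $\bar u$. Hence
\[
|J(\bar X(r))-J(X(r))|\le C\ell\qquad\forall r>0 .
\]
By \eqref{xi-bds} the derivative of $J(X(y))$ in $\log y$ is at least $c$. Take $\mu_\pm=\mp M\ell$. By \eqref{h-size}, for $\mu=\mu_\pm$ we have $\pm\log(y/r)\ge(cM-C)\ell$. We can therefore fix $M$ so that $\pm(J(X(y))-J(\bar X(r)))\ge1$. This implies
\[
\pm(X(y)-\bar X(r))\ge cX(y)(n-2-X(y)).
\]
By \eqref{h-der} and \eqref{xi-bds}, $\pm d\bar h/d\xi\ge c$. Since $|h-\bar h|\le\delta(t_1)$,
\begin{equation}\label{init-mono}
h(\xi_1,\omega_1,t_1)-h(\xi_2,\omega_2,t_1)\le2\delta(t_1)-c|\xi_1-\xi_2|\qquad\mbox{on }\mathcal T_\pm .
\end{equation}

By \eqref{h-size} and Lemma \ref{rough} there is $C_1\ge1$ with $C_1\log(T-t)\le h\le C_1\ell$ for $t\ge t_1$. Let $\eps=\eps_0/(4C_1)$ and $\chi_0=e^{-\eps_0\ell/2}$. Then
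\[
(T-t)^{3\eps_0/4}\le\chi_0e^{\eps h}\le e^{-\eps_0\ell/4}.
\]
For large $\ell$ this gives \eqref{chi-cond}. Together with \eqref{init-mono} and $\phi\ge1-C_\phi|\xi_1-\xi_2|$ it gives $(P_\pm)$ at $t_1$. Now apply Lemma \ref{two-point}.
\end{proof}

\begin{thm}\label{rate}
For $t$ near $T$ and all $x\in\R^n$,
\[
U(x,t)\asymp K_0(x,T-t),\qquad u(x,t)\asymp V_0(x,T-t).
\]
In particular $h_\mu-\log(T-t)$ is bounded, locally uniformly in $\mu$.
\end{thm}

\begin{proof}
By Lemma \ref{start} and \eqref{h-trap},
\[
h_{\mu_+}(0,t)\le\log(T-t)+1,\qquad h_{\mu_-}(0,t)\ge\log(T-t)-1,
\]
\[
\limsup_{|x|\to\infty}h_{\mu_-}(x,t)\le\log(T-t)+1 .
\]
The first two inequalities give $\sup U=U(0,t)\asymp(T-t)^\nu$. The third, with \eqref{hadamard} and Theorem \ref{round}, gives $|x|^{n-2}U\le C(T-t)^{\nu-(n-2)\beta}$. Hence $U\le CK_0$, and $u\le CV_0$ by \eqref{BC2}.

It follows that $|\nabla U|\le C(T-t)^{\nu+\beta}$. So $U\ge c(T-t)^\nu$ for $|x|\le c(T-t)^{-\beta}$. The lower bounds now follow from \eqref{hadamard} and \eqref{BC2}.
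\end{proof}

\section{Convergence to the anomalous profile}

It remains to identify the limit and to estimate the error. We first note how to pass from $U$ to $u$. Let $0<\eta\le1/2$ and let $t$ be near $T$. Suppose that $|U(x,s)/K_\mu(x,T-s)-1|\le\eta^2$ for all $x$ and all $s\ge2t-T$. Apply \eqref{BC} to the two intervals of length $\eta(T-t)$ with endpoint $t$. By \eqref{K-der}, $K_\mu\le\tau V_\mu^m$ and $|\tau\partial_\tau V_\mu|\le CV_\mu$. We get
\begin{equation}\label{U-to-u}
|u(x,t)^m/V_\mu(x,T-t)^m-1|\le C\eta\qquad\forall x\in\R^n .
\end{equation}

\begin{lem}\label{converge}
There is $\mu_*\in\R$ such that $U(x,t)/K_{\mu_*}(x,T-t)$ and $u(x,t)/V_{\mu_*}(x,T-t)$ tend to $1$ uniformly in $\R^n$ as $t\to T$.
\end{lem}

\begin{proof}
Consider the solutions $\tau^{-\nu}U(\tau^{-\beta}x,T+\tau s)$, $s<0$, of \eqref{U-eqn}. This rescaling fixes each $K_\mu$. It replaces $h$ by $h-\log\tau$ and leaves $\xi$ unchanged. By Theorem \ref{rate} every sequence $\tau_j\to0$ has a subsequence along which these functions converge smoothly to a solution $U^*$ on $\R^n\times(-\infty,0)$. We call $U^*$ a limit solution. It is radial by Theorem \ref{round}. The rescaled densities are bounded by $CV_0$. So for each $s$ the quotient of the rescaled potential and $U^*$ tends to $1$ uniformly in $\R^n$. The rescaled functions $h_\mu$ therefore converge uniformly in $(\xi,\omega)$ to the function $h^*_\mu(\xi,s)$ of $U^*$.

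Let $\mathcal M$ be the set of $\mu$ such that $h_\mu^*$ is nondecreasing in $\xi$ for every limit solution and every $s$. If $(P_+)$ holds for all $t$ near $T$ with fixed $\mu$, $\eps$, $\chi_0$, then $\mu\in\mathcal M$, because $e^{\eps h}\to0$. So $\mathcal M$ is nonempty by Lemma \ref{start}. It is closed by \eqref{h-der}. It is bounded above, since by \eqref{h-size} $h^*_\mu(\xi_-)\to\infty$ and $h_\mu^*(\xi_+)\to-\infty$ as $\mu\to\infty$. Let $\mu_*=\max\mathcal M$.

Fix a limit solution, obtained along $\tau_j$, and let $h^*=h^*_{\mu_*}$. As a function of $(r,s)$, $\Theta=e^{h^*}$ satisfies $\Theta_r\ge0$. By \eqref{h-eqn}, $\Theta_s=-(1-Q)^m$ with $Q=b_2\Theta_{rr}+b_1\Theta_r<1$, where $b_1$ and $b_2>0$ are smooth functions of $r>0$ and $s$. Hence $f=\Theta_r$ solves the linear parabolic equation
\[
f_s=m(1-Q)^{m-1}(b_2f_r+b_1f)_r .
\]
By the strong maximum principle, $h^*(\cdot,-1)$ is either constant or strictly increasing.

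Suppose it is strictly increasing. Being bounded, it extends continuously to $[\xi_-,\xi_+]$. Take $\eps=\eps_0/2$. Since $\phi>0$ near the diagonal, for small $\chi_1>0$ we have the strict inequality
\[
h^*(\xi_1,-1)-h^*(\xi_2,-1)<\chi_1e^{\eps h^*(\xi_1,-1)}\phi(\xi_1,\xi_2)
\]
on the compact set $\mathcal T_+$. Hence, for some $\mu>\mu_*$ and all large $j$, $(P_+)$ holds at the time $T-\tau_j$ with $\chi_0=\chi_1\tau_j^{-\eps}$. By Theorem \ref{rate}, $\chi_0e^{\eps h}\asymp\chi_1((T-t)/\tau_j)^\eps$. So \eqref{chi-cond} holds if we first take $\chi_1$ small and then $j$ large. By Lemma \ref{two-point}, $\mu\in\mathcal M$. This contradicts the choice of $\mu_*$.

Thus $h^*(\cdot,-1)$ is constant, and the constant is zero by \eqref{h-trap}. Since the limit solution was arbitrary, $U/K_{\mu_*}\to1$ uniformly. The statement for $u$ follows from \eqref{U-to-u}.
\end{proof}

\begin{lem}\label{liouville}
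Let $\zeta(\xi,s)$ be a bounded smooth solution of $\zeta_s=L\zeta+\zeta$ in $(\xi_-,\xi_+)\times\R$ with $\zeta_\xi$ bounded. Then $\zeta$ is a constant multiple of $\xi$.
\end{lem}

\begin{proof}
Let $\rho(\xi)=\exp(-\int_0^\xi w\,dw/\sigma(w))$. By \eqref{L-xi}, $\rho\to0$ at $\xi_\pm$, and $f=\zeta_\xi$ solves $\rho f_s=(\sigma\rho f_\xi)_\xi$. There are cutoff functions $\psi\uparrow1$ with $\int\sigma\rho\psi_\xi^2\,d\xi\to0$. Let $a\in\R$ and test the equation with $(f-a)\psi^2$. In the limit we find that $\int(f-a)^2\rho\,d\xi$ is nonincreasing in $s$, and that $\iint\sigma\rho f_\xi^2\,d\xi\,ds<\infty$.

By the last fact $f(\cdot,s_j)$ converges locally uniformly to a constant $a$ for some sequence $s_j\to-\infty$. By the monotonicity $f\equiv a$. Then $\zeta=a\xi+a'e^s$, and $a'=0$ because $\zeta$ is bounded.
\end{proof}

\begin{thm}\label{main}
Let $n\ge3$ and $0<m<(n-2)/(n+2)$, and let $\alpha$, $\beta$ be the anomalous exponents. Let $u$ be the solution of \eqref{fde} with $u_0$ satisfying \eqref{decay} and \eqref{sym}, and let $T$ be its extinction time. Then \eqref{result} holds for some constants $\lambda,\gamma,C>0$.
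\end{thm}

\begin{proof}
Let $\eps=\eps_0/2$ and $H_\mu(\xi,\omega,t)=h_\mu-\log(T-t)$. Define
\[
d(t)=(T-t)^\eps+\min_{|\mu-\mu_*|\le1}\ \sup_{\xi,\omega}|H_\mu(\xi,\omega,t)|,
\]
and let $\mu(t)$ be a minimizer. At $x=0$ we have
\begin{equation}\label{centre}
H_\mu-H_{\mu_*}=\theta(\mu-\mu_*)/\nu .
\end{equation}
So $d(t)\to0$ and $\mu(t)\to\mu_*$ by Lemma \ref{converge}. The same lemma gives $|x||\nabla(U-K_{\mu_*})|=o(K_{\mu_*})$. By \eqref{h-der},
\begin{equation}\label{dmu}
\partial_\mu H_\mu=-\xi+o(1)\qquad\mbox{uniformly, as }t\to T,\ \mu\to\mu_* .
\end{equation}

Let $t_1$ be near $T$, $d_1=d(t_1)$, $\mu_1=\mu(t_1)$ and $M=5C_\phi$. By \eqref{dmu},
\[
H_{\mu_1\mp Md_1}=H_{\mu_1}\pm Md_1\xi+o(d_1)\qquad\forall t\ge t_1,
\]
where $o$ refers to $t_1\to T$. Hence $(P_\pm)$ holds at $t_1$ with $\mu=\mu_1\mp Md_1$ and $\chi_0=4d_1(T-t_1)^{-\eps}\ge4$. Condition \eqref{chi-cond} holds by Theorem \ref{rate}. Lemma \ref{two-point}, used with both signs, gives for $t\ge t_1$
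\begin{equation}\label{almost-lip}
|H_{\mu_1}(\xi_1,\omega_1,t)-H_{\mu_1}(\xi_2,\omega_2,t)|\le Cd_1\Big(|\xi_1-\xi_2|+\Big(\frac{T-t}{T-t_1}\Big)^\eps+o(1)\Big).
\end{equation}
By \eqref{h-trap} this implies $|H_{\mu_1}|\le Cd_1$. Letting $t\to T$ in \eqref{centre} we get $|\mu_1-\mu_*|\le Cd_1$. Thus
\begin{equation}\label{stable}
|H_{\mu_1}|+|H_{\mu_*}|\le Cd(t_1)\qquad\forall t\ge t_1 .
\end{equation}

We claim that there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{contraction}
d(T-\vartheta(T-t))\le d(t)/2\qquad\mbox{for all $t$ near }T .
\end{equation}
If not, there are $t_j\to T$ and $\tau_j=o(T-t_j)$ with $d(T-\tau_j)>d_j/2$, where $d_j=d(t_j)$. Put $\mu_j=\mu(t_j)$ and
\[
\zeta_j(\xi,\omega,s)=d_j^{-1}H_{\mu_j}(\xi,\omega,T-\tau_je^{-s}).
\]
By \eqref{stable} these functions are uniformly bounded, on intervals of $s$ that exhaust $\R$.

Rescale by $\tau_j$ as in Lemma \ref{converge}. Then $(U-K_{\mu_j})/d_j$ is locally bounded. It solves an equation $f_t=a_j\Delta f$ with $a_j\to mV_{\mu_*}^{m-1}$ smoothly on compact sets, so a subsequence converges to a solution of the limit equation. We also have
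\[
U-K_{\mu_j}=(T-t)V_{\mu_j}^m\big(H_{\mu_j}+O(H_{\mu_j}^2)\big).
\]
Hence $\zeta_j$ converges locally uniformly to a bounded function $\zeta$ such that $\tau\zeta$, with $\tau=e^{-s}$, solves \eqref{quotient}. By \eqref{almost-lip}, $\zeta$ is independent of $\omega$ and uniformly Lipschitz in $\xi$, and the convergence is uniform in $(\xi,\omega)$. Equation \eqref{quotient} then reads $\zeta_s=L\zeta+\zeta$.

By Lemma \ref{liouville}, $\zeta=a\xi$ for some $a$. By \eqref{dmu}, $H_{\mu_j+ad_j}=o(d_j)$ at the time $T-\tau_j$. Since also $\tau_j^\eps=o(d_j)$, we get $d(T-\tau_j)=o(d_j)$. This contradiction proves \eqref{contraction}.

Iterating \eqref{contraction} and using \eqref{stable}, we obtain $|H_{\mu_*}|\le C(T-t)^{2\gamma}$ for some $\gamma>0$. By \eqref{K-der} the same bound holds for $|U/K_{\mu_*}-1|$. Then \eqref{U-to-u} gives \eqref{result} with $\lambda=e^{-\mu_*}$.
\end{proof}

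\begin{cor}
Under the hypotheses of Theorem \ref{main}, for every $1\le p\le\infty$,
\[
\lim_{t\to T}(T-t)^{-\alpha+n\beta/p}\|u(\cdot,t)\|_{L^p(\R^n)}=\|v_\lambda\|_{L^p(\R^n)} .
\]
\end{cor}

\begin{cor}
Assume \eqref{range}. Let $f$ be a smooth solution of \eqref{elliptic} with some exponents $\alpha'$, $\beta'$ in place of $\alpha$, $\beta$. If $f$ satisfies \eqref{decay} and \eqref{sym}, then $\alpha'$, $\beta'$ are the anomalous exponents and $f(x)=v_\lambda(|x|)$ for some $\lambda>0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $u=(1-t)^{\alpha'}f((1-t)^{\beta'}x)$. Evaluating \eqref{result} at $x=0$ gives $\alpha'=\alpha$, and so $\beta'=\beta$. The left side of \eqref{result} is then independent of $t$, and hence zero.
\end{proof}

\end{document}
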